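\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{Corollary}[main]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbf S}
\newcommand{\CP}{\mathbf CP}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\orb}{\mathrm{orb}}
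\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Good complexifications of manifolds with large symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McLean asked whether a closed, simply connected manifold with a good complexification must be rationally elliptic. This article gives a positive answer for complexifications that are equivariant under an action of cohomogeneity two, and for equivariant complexifications of torus manifolds with torsion-free cohomology. In the first case the manifold is almost non-negatively curved, and in the second it is homeomorphic to a non-negatively curved manifold. A symplectic toric manifold has an equivariant good complexification if and only if it has an invariant metric of non-negative curvature.
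\end{abstract}

\maketitle

\section{Introduction}

A \emph{good complexification} of a closed, smooth manifold $M$ is a smooth affine variety $U$ over $\R$, together with a diffeomorphism $M\cong U(\R)$, such that the inclusion $U(\R)\to U(\C)$ is a homotopy equivalence. The quadric $z_0^2+\dots+z_n^2=1$ is a good complexification of $\sph^n$. More generally, $G_\C/H_\C$ is one for the compact homogeneous space $G/H$.

Manifolds with a good complexification resemble those of non-negative sectional curvature. Kulkarni \cite{Ku} proved that their Euler characteristic is non-negative, and Totaro \cite{To} proved that their odd Betti numbers vanish if it is positive. Totaro also found good complexifications for all the non-negatively curved manifolds then known, and asked whether the two classes coincide. Dimension three was studied by Biswas and Mj \cite{BM}.

The Bott Conjecture predicts that a closed, simply connected, non-negatively curved manifold $M$ is \emph{rationally elliptic}, meaning that $\pi_*(M)\otimes\Q$ has finite dimension. McLean \cite{Mc} therefore asked, in the equivalent language of the growth of loop space homology, whether a simply connected manifold with a good complexification is rationally elliptic. He proved ellipticity when $T^*M$ is symplectomorphic to an affine variety, and Chen \cite{Ch} proved it when $M$ has a metric with entire Grauert tube. These arguments count Reeb chords or geodesics, over which a mere homotopy equivalence gives no control.

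Much of the evidence for the Bott Conjecture concerns manifolds with symmetry. Simply connected manifolds of cohomogeneity at most one are always rationally elliptic \cite{GH}. The conjecture holds in cohomogeneity two by work of Grove, Wilking and Yeager \cite{GWY}, and for torus manifolds by work of Spindeler \cite{Sp} and Wiemeler \cite{Wi}; see \cite{KR} for further cases. The present article answers McLean's question in these two settings. If a compact Lie group $G$ acts on $M$, a good complexification is called \emph{equivariant} if the action extends to an algebraic action on $U$.

\begin{main}\label{T:A}
Let $M$ be a closed, simply connected manifold on which a compact, connected Lie group acts with cohomogeneity two. If $M$ has an equivariant good complexification, then the orbit space has non-negative orbifold Euler characteristic. Moreover, $M$ admits invariant metrics of almost non-negative sectional curvature and is rationally elliptic.
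\end{main}

For example, a connected sum of $k\geq3$ copies of $\CP^2$ has an effective $T^2$ action and satisfies the above conditions of Kulkarni and Totaro, but it has no equivariant good complexification. The restriction on the orbit space is in fact stronger than rational ellipticity; see Remark \ref{R:Wu}.

A \emph{torus manifold} is a closed, orientable $2r$-manifold with an effective action of $T^r$ which has a fixed point.

\begin{main}\label{T:B}
Let $M$ be a simply connected torus manifold with torsion-free integral cohomology. If $M$ has an equivariant good complexification, then $M$ is homeomorphic to the quotient of a product of spheres by a free linear torus action. In particular, $M$ is rationally elliptic and homeomorphic to a non-negatively curved manifold.
\end{main}

For toric manifolds, the equivariant form of Totaro's question has a positive answer in both directions.

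\begin{Corollary}\label{C:C}
For a closed symplectic toric manifold $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ has an equivariant good complexification;
\item $M$ has an invariant metric of non-negative sectional curvature;
\item the moment polytope of $M$ is combinatorially a product of simplices.
\end{enumerate}
\end{Corollary}

All three statements rest on an obstruction which applies in any cohomogeneity. An action is said to be of \emph{Coxeter type} if all its slice representations are polar and it has no exceptional orbits. The orbit space $Q$ is then a manifold with corners, and each open face $F$ carries a finite reflection group $W_F$, with Poincar\'e polynomial $W_F(q)=\sum_{w\in W_F}q^{\ell(w)}$. The \emph{weighted Euler characteristic} of $Q$ (compare \cite{DDJO}) is
\begin{equation}\label{E:chi}
\chi_q(Q)=\sum_F\frac{\chi_c(F)}{W_F(q)},
\end{equation}
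where $\chi_c$ is the Euler characteristic with compact supports. Its values at $q=0$ and $q=1$ are $\chi(Q)$ and the orbifold Euler characteristic $\chi^{\orb}(Q)$, respectively. A complexification is called \emph{rationally good} if $U(\R)\to U(\C)$ induces an isomorphism in rational cohomology.

\begin{main}\label{T:D}
Let $M$ be a closed, connected, orientable manifold with an action of Coxeter type by a compact, connected Lie group. Suppose that the orbit space $Q$ is orientable and that $\chi(Q)\neq0$. If $M$ has an equivariant, rationally good complexification, then $\chi_q(Q)\neq0$ for every $q\in\C$ with $|q|<1$.
\end{main}

The proof identifies $\chi_q(Q)$ with the self-intersection number of $Q$, viewed as a cycle with local coefficients in the complexified orbit space. Such numbers were computed for hyperplane arrangements by Kita and Yoshida \cite{KY}, and for Selberg integrals by Mimachi and Yoshida \cite{MY}. The hypothesis on the complexification forces the relevant twisted cohomology group to be one dimensional. A zero of $\chi_q(Q)$ is then a degeneration of the whole intersection form, and the monodromy theorem rules this out when $|q|<1$.

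The group action is essential to the argument, and McLean's question is not settled here for manifolds without symmetry.

\smallskip
\textbf{Organization:} Section \ref{S:prelim} fixes notation and records the sheaf theory required. The complexified orbit space is described in Section \ref{S:quot}, and the self-intersection number is computed in Section \ref{S:local}. Theorem \ref{T:D} is proven in Section \ref{S:global}. It is applied to actions of cohomogeneity two in Section \ref{S:two} and to torus manifolds in Section \ref{S:torus}.

\section{Preliminaries}\label{S:prelim}

\subsection{Terminology and notation}

Throughout, $G$ is a compact, connected Lie group, regarded as a real algebraic group with complex points $G_\C$. Coefficients are complex unless others are displayed.

Suppose that $G$ acts on $M^n$ with principal isotropy group $H$ and orbit space $Q$. Set $d=\dim G/H$ and $r=n-d=\dim Q$. A non-principal orbit is \emph{exceptional} if it has dimension $d$, and \emph{singular} otherwise. The slice representation of $G_x$ on $\nu_x$ is \emph{polar} if some subspace $\Sigma\subseteq\nu_x$ meets every orbit, and always orthogonally. The elements of $G_x$ preserving $\Sigma$ then induce a finite group $W$ of isometries of $\Sigma$. One has $\nu_x/G_x=\Sigma/W$, and restriction is an isomorphism
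\begin{equation}\label{E:chev}
\R[\nu_x]^{G_x}\cong\R[\Sigma]^W;
\end{equation}
see \cite{DK,PT}. The identity component of $G_x$ contributes a normal subgroup of $W$ which is a Weyl group. Its mirrors make up the singular points of $\Sigma$, and each mirror is fixed pointwise by a subgroup of $G_x$ of dimension greater than $\dim H$.

For an action of Coxeter type, this Weyl group is all of $W$. Indeed, a non-trivial element of $W$ preserving a chamber would fix an interior point of that chamber, and the orbit of this point would be exceptional. Thus $Q$ is modeled near $y=G\cdot x$ on a closed Weyl chamber. Its interior $Q^\circ$ consists of the principal orbits, and its boundary of the singular ones. The subspace and group above will be denoted by $\Sigma_y$ and $W_y$. The \emph{open faces} of $Q$ are the connected components of its strata, including $Q^\circ$.

\subsection{Constructible sheaves}

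General references for this subsection are \cite{BBD,Di}. By Artin's vanishing theorem, a constructible sheaf on a complex affine variety has no cohomology in degrees above the dimension of its support.

Let $Y$ be an irreducible variety of dimension $r$, let $u\colon Y^\circ\to Y$ be the inclusion of a smooth, dense, Zariski open subset, and let $\cE$ be a local system on $Y^\circ$. The intersection complex $\cP=\IC(Y,\cE)$ restricts to $\cE[r]$ on $Y^\circ$, and its Verdier dual is $\IC(Y,\cE^*)$. Its cohomology sheaves vanish in degrees below $-r$ and satisfy
\begin{equation}\label{E:IC}
\cH^{-r}(\cP)=u_*\cE,\qquad \dim\operatorname{supp}\cH^i(\cP)<-i\quad\text{for } i>-r.
\end{equation}

For $t\in\C^*$, let $\cK_t$ be the rank-one local system on $\C^*$ with monodromy $t$. The exactness argument in the next lemma is familiar from the theory of Mellin transforms of perverse sheaves \cite{GL}.

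\begin{lemma}\label{L:mellin}
Let $f$ be a non-zero regular function on an irreducible affine variety $V$, and let $j\colon V_0\to V$ be the inclusion of $\{f\neq0\}$. Let $\cP$ be the intersection complex on $V_0$ of a local system with finite monodromy, and set $\cP_t=\cP\otimes f^*\cK_t$. As $t$ ranges over the elements of $\C^*$ which are not roots of unity, the following hold.
\begin{enumerate}[(a)]
\item The natural map $j_!\cP_t\to Rj_*\cP_t$ is an isomorphism.
\item The dimension of $H^0(V_0;\cP_t)$ and the rank of $H^0_c(V_0;\cP_t)\to H^0(V_0;\cP_t)$ are independent of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\cP$ is of geometric origin. By the monodromy theorem, the eigenvalues of the monodromy $\theta$ on its nearby cycles along $f=0$ are roots of unity. The same holds for the monodromies of $Rf_!\cP$ and $Rf_*\cP$ about $0$ and $\infty$.

Up to a shift, the restriction of $Rj_*\cP_t$ to $\{f=0\}$ is the cone of $t\theta-1$. This map is invertible, which proves (a).

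For (b), consider perverse sheaves $\cM$ on $\C^*$ with quasi-unipotent monodromy about $0$ and $\infty$. This class is closed under subquotients. For such an $\cM$, the map
\[
H^*_c(\C^*;\cM\otimes\cK_t)\to H^*(\C^*;\cM\otimes\cK_t)
\]
is an isomorphism. By Artin vanishing and its dual, both sides are concentrated in degree zero. Therefore, $\Phi_t(\cM)=H^0(\C^*;\cM\otimes\cK_t)$ is an exact functor, and $\dim\Phi_t(\cM)=\chi(\C^*;\cM)$ does not depend on $t$. By the projection formula, the map in (b) is obtained by applying $\Phi_t$ to the morphism
\[
{}^p\cH^0(Rf_!\cP)\to{}^p\cH^0(Rf_*\cP).
\]
The two numbers in (b) are thus the Euler characteristics of the target and of the image of this morphism.
\end{proof}

\section{The complexified orbit space}\label{S:quot}

In this section and the next two, the hypotheses of Theorem \ref{T:D} are in force. Let $X=U(\C)$ be the complexification and let $\pi\colon X\to V=X/\!\!/G_\C$ be the affine quotient. The fiber over $v\in V$ contains a unique closed orbit $O_v$. The real principal points are Zariski dense in $X$, so every $G_\C$-orbit has complex dimension at most $d$. Set
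\[
Z=\{v\in V\mid \dim O_v<d\}.
\]
This is the image of a closed invariant subvariety of $X$ and, hence, is Zariski closed. Let $V^\circ\subseteq V\setminus Z$ be the principal Luna stratum \cite{Lu}. It is smooth and Zariski open, and over it $\pi$ is a bundle with fiber $G_\C/H_\C$.

\begin{lemma}\label{L:chart}
The map $\pi$ embeds $Q$ in $V$. Each $y\in Q$ has a neighborhood in $V$ which is biholomorphic to $B/W_y$, where $B$ is an invariant neighborhood of $0$ in $\Sigma_y\otimes\C$. In this chart, $Q$ is the image of $B\cap\Sigma_y$, the set $Z$ is the image of the complexified mirrors, and all other points belong to $V^\circ$.
\end{lemma}

\begin{proof}
Real invariant polynomials separate the orbits of a compact group, so $Q$ embeds. Embed $U$ equivariantly in an orthogonal representation of $G$. A real point $x$ is then a vector of minimal length in its $G_\C$-orbit. By \cite{KN}, this orbit is closed and has isotropy group $(G_x)_\C$. Luna's slice theorem \cite{Lu}, applied with a slice defined over $\R$, and \eqref{E:chev} now provide the chart and identify $Q$ in it.

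Since $\Sigma_y$ is orthogonal to the orbits, a vector $a+ib\in\Sigma_y\otimes\C$ also has minimal length in its $(G_x)_\C$-orbit. This orbit is therefore closed, and the isotropy group is the complexification of the common stabilizer of $a$ and $b$ in $G_x$. If some mirror contains both $a$ and $b$, this stabilizer has dimension greater than $\dim H$. If not, some real linear combination of $a$ and $b$ lies on no mirror, and the stabilizer is a principal isotropy group.
\end{proof}

Let $C_1,\dots,C_m$ be the irreducible components of $Z$ which meet $Q$. Theorem \ref{T:D} is trivial if $Q$ has no boundary, so it may be assumed that $m\geq1$. Every mirror of $W_y$ is conjugate to a wall of the chamber. Hence, by Lemma \ref{L:chart}, each $C_i$ is the Zariski closure of a codimension-one face of $Q$. In particular, it is a hypersurface defined over $\R$. Set
\[
C=C_1\cup\dots\cup C_m,\qquad V_0=V\setminus C,\qquad D=\pi^{-1}(C).
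\]
The letter $j$ will denote the inclusion of the complement of either $C$ or $D$.

\begin{lemma}\label{L:eq}
There are an integer $k\geq1$ and real regular functions $f_1,\dots,f_m$ on $V$ such that $f_i$ has zero set $C_i$, vanishes to order $k$ along $C_i$, and is non-negative on $Q$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline X$ of $X$, defined over $\R$, whose boundary is a divisor with simple normal crossings. Complex conjugation fixes $M$, so it acts trivially on $H^1(X)$ and on the subspace $H^1(\overline X)$. It also interchanges $H^{1,0}(\overline X)$ and $H^{0,1}(\overline X)$. Thus $H^1(\overline X)=0$, and $\operatorname{Pic}(\overline X)$ injects into $H^2(\overline X;\Z)$. The kernel of $H^2(\overline X;\Q)\to H^2(X;\Q)$ is spanned by the boundary components. Consequently, every divisor on $X$ with trivial class in $H^2(X;\Q)$ has a principal multiple.

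Observe also that a unit $u$ on $X$ which is positive on $M$ is constant. Indeed, $du/u$ is exact on $M$ and, hence, on $X$, so $u$ has neither a zero nor a pole along any boundary component.

Pull back the divisor $C_i$ over the smooth locus of $V$, and let $E_i$ be the closure of the result in $X$. This is an effective, $G$-invariant divisor defined over $\R$. The restriction of $\mathcal O(E_i)$ to $M$ is the complexification of a real line bundle, so its rational Chern class vanishes. Therefore, a positive multiple of $E_i$ is the divisor of a regular function $g$.

Set $f_i=g\bar g$, where $\bar g$ is the conjugate regular function. For $\gamma\in G$, the quotient $\gamma^*f_i/f_i$ is a unit which is positive on $M$ and, hence, constant. These constants define a homomorphism $G\to\R_{>0}$, which is trivial by compactness. Thus $f_i$ descends to $V$, where its zero set is $\pi(\operatorname{supp}E_i)=C_i$. Replacing the $f_i$ by suitable powers makes the orders of vanishing equal.
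\end{proof}

For $\tau\in(\C^*)^m$, define the local system $\cK_\tau=\bigotimes_if_i^*\cK_{\tau_i}$ on $V_0$. The same symbol will denote its pull-back to $X\setminus D$. It is trivial on $Q^\circ$ and has monodromy $\tau_i^k$ about $C_i$.

\begin{lemma}\label{L:stalk}
The sheaves $R^p\pi_*\C$ vanish for $p>d$, and $\cR=R^d\pi_*\C$ vanishes along $C$. Moreover,
\[
R^p\pi_*(j_!\cK_\tau)=j_!(j^*R^p\pi_*\C\otimes\cK_\tau)\quad\text{for all }p.
\]
\end{lemma}

\begin{proof}
Write $O_v=G_\C/L$. By the slice theorem, $v$ has arbitrarily small neighborhoods with preimage $G_\C\times_LS$, where $S$ is a star-shaped, invariant neighborhood of $0$ in a representation of $L$. In this model $\pi^{-1}(Z)$ is invariant under scaling. Scaling preserves each local branch of $Z$, so $D$ is invariant as well. Contracting $S$ to the origin now shows that the stalk of $R^p\pi_*\cF$ at $v$ is $H^p(O_v;\cF)$, both for $\cF=\C$ and for $\cF=j_!\cK_\tau$.

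The orbit $O_v$ is affine of dimension at most $d$. If $v\in C$, it has dimension less than $d$ and is contained in $D$. The assertions follow from Artin vanishing and from the projection formula over $V_0$.
\end{proof}

A principal orbit has trivial normal bundle in $M$ and is therefore orientable. Since $G/H\to G_\C/H_\C$ is a homotopy equivalence, $\cE=\cR|_{V^\circ}$ is a local system of rank one with monodromy in $\{\pm1\}$. It is trivial on $Q^\circ$, because both $M$ and $Q$ are orientable. Let $\varepsilon_i\in\{\pm1\}$ be its monodromy about $C_i$.

\section{The twisted self-intersection of the orbit space}\label{S:local}

The charts of Lemma \ref{L:chart} are branched to order two along $C$. They give a neighborhood of $Q$ the structure of a complex orbifold, in which $Q$ is a compact, totally real suborbifold of half the dimension. Using an orbifold metric, the map $(y,v)\mapsto\exp_y(iv)$ and a rescaling of the fibers identify the orbifold tangent bundle of $Q$ with an open neighborhood $\cN$ of $Q$ in $V$. It may be assumed that $\cN_0=\cN\setminus C$ is contained in $V^\circ$.

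Let $TQ$ denote the ordinary tangent bundle of the manifold with corners $Q$, so that $T_yQ=\Sigma_y$. There is a proper map $p\colon TQ\to\cN$ which divides each fiber $T_yQ$ by $W_y$. The closed set $R=p^{-1}(C)$ meets $T_yQ$ in the union of the mirrors of $W_y$.

A version of \eqref{E:chi} in several variables $\mathbf q=(q_1,\dots,q_m)$ will be needed. Give a reflection in $W_y$ the weight $q_i$ if its mirror maps into $C_i$. For $w\in W_y$, let $\mathbf q_w$ be the product of the weights in a reduced word for $w$, and set
\[
W_y(\mathbf q)=\sum_{w\in W_y}\mathbf q_w,\qquad \chi_{\mathbf q}(Q)=\sum_F\frac{\chi_c(F)}{W_F(\mathbf q)}.
\]
By Macdonald's product formula \cite{Ma}, $W_y(\mathbf q)$ is a quotient of products of terms $1-\mu$, with $\mu$ a non-constant monomial in $\mathbf q$. Hence $\chi_{\mathbf q}(Q)$ is holomorphic on the open unit polydisk.

\begin{proposition}\label{P:local}
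Let $\cL$ be a rank-one local system on $\cN_0$ which is trivial on $Q^\circ$ and has monodromy $-q_i$ about $C_i$, where $0<|q_i|<1$. Suppose that $j_!\cL\to Rj_*\cL$ is an isomorphism. Then:
\begin{enumerate}[(a)]
\item restriction to $Q$ is an isomorphism $H^r(\cN_0;\cL)=H^r(\cN;j_!\cL)\to H^r_c(Q^\circ)=\C$;
\item the map $H^r_c(\cN_0;\cL)\to H^r(\cN_0;\cL)$ vanishes if and only if $\chi_{\mathbf q}(Q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because fiberwise scaling preserves $C$ and contracts $\cN$ to $Q$. By duality, the hypothesis on $j$ also holds for $\cL^*$, and so does the conclusion of (a).

Under the isomorphism in (a), the map in (b) is evaluation on the Borel--Moore class $[Q^\circ]\in H_r^{\BM}(\cN_0;\cL^*)$. Let $[\Theta]$ be the class, in the same group, of the fiber of $\cN\to Q$ over an interior point. Its Poincar\'e dual in $H^r(\cN_0;\cL^*)$ restricts to a generator of $H^r_c(Q^\circ)$, so $[\Theta]\neq0$. It therefore suffices to show that
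\begin{equation}\label{E:self}
[Q^\circ]=\chi_{\mathbf q}(Q)\,[\Theta].
\end{equation}

The space $TQ\setminus R$ is a topological manifold with boundary, whose interior is $TQ^\circ$. Thus the trivialization of $\cL^*$ on $Q^\circ$ extends to a trivialization of $p^*\cL^*$ on $TQ\setminus R$, and there is a push-forward
\[
p_*\colon H_r^{\BM}(TQ,R)=H_r^{\BM}(TQ\setminus R)\to H_r^{\BM}(\cN_0;\cL^*).
\]
It takes the zero section $[Q]$ to $[Q^\circ]$. All fibers of $TQ$ are homologous, so it takes each $[T_yQ]$ to $[\Theta]$. Let $\Lambda_y\subseteq T_yQ$ be the tangent cone of $Q$ at $y$, oriented by $Q$. It is a chamber of $W_y$ and defines a class in $H_r^{\BM}(TQ,R)$.

\emph{Step 1.} For every $y\in Q$,
\begin{equation}\label{E:fiber}
[\Theta]=W_y(\mathbf q)\,p_*[\Lambda_y].
\end{equation}
The fiber $T_yQ$ is the union of the chambers $w\Lambda_y$, all of which have the same image under $p$. The orientations of the images of $w\Lambda_y$ and $\Lambda_y$ differ by $(-1)^{\ell(w)}$. To compare their coefficients, follow a minimal gallery from $\Lambda_y$ to $w\Lambda_y$. In $TQ\setminus R$, each wall $\{\alpha=0\}$ is crossed by moving the base point $z$ slightly into $Q^\circ$. If $\alpha$ is taken to be positive on $\Lambda_y$, then $\alpha(z+iv)$ passes from the positive to the negative imaginary axis through the right half-plane. In $V$, this is one clockwise turn about the corresponding $C_i$, and it multiplies a flat section of $\cL^*$ by $-q_i$. Altogether, $p_*[w\Lambda_y]=\mathbf q_w\,p_*[\Lambda_y]$. Summing over $w$ gives \eqref{E:fiber}.

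\emph{Step 2.} Choose a radial vector field $\xi$ on $Q$ in the sense of Schwartz \cite{BSS}, with non-degenerate zeros. Such a field is built face by face, in order of increasing dimension, by adding at each stage a component which points away from the faces already treated. It is tangent to every face. Near a zero $y$ in an open face $F$, it may be taken to have the form
\[
\xi(z)=Az,\qquad A=A_F\oplus\operatorname{id},
\]
in a chart identifying $Q$ with $\Lambda_y$. Here $A_F$ is an automorphism of $T_yF$ and the identity acts in the normal directions. Set $\ind_y\xi=\operatorname{sign}\det A$. As $\xi$ points away from the boundary of $F$, the Poincar\'e--Hopf Theorem gives
\begin{equation}\label{E:PH}
\sum_{y\in F,\ \xi(y)=0}\ind_y\xi=\chi_c(F).
\end{equation}

For every $\lambda\geq0$, the graph of $\lambda\xi$ has its boundary in $R$, and so it represents $[Q]$. Choose a fiber metric on $TQ$ which is constant in the above charts. Since $R$ is invariant under scaling, restriction to the open unit disk bundle is an isomorphism on $H_r^{\BM}(TQ,R)$. For large $\lambda$, the graph meets this disk bundle in one piece for each zero $y$, namely
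\[
\{(\lambda^{-1}A^{-1}v,\,v)\mid v\in\Lambda_y,\ |v|<1\}.
\]
The map $A$ preserves $\Lambda_y$ and each of its walls. Letting $\lambda^{-1}$ tend to $0$ is therefore a proper homotopy from this piece to the corresponding part of $\Lambda_y$, during which the boundary stays in $R$. The orientations differ by $\operatorname{sign}\det A$. Hence,
\[
[Q]=\sum_{\xi(y)=0}(\ind_y\xi)\,[\Lambda_y]\quad\text{in }H_r^{\BM}(TQ,R).
\]
Applying $p_*$ and using \eqref{E:fiber} and \eqref{E:PH} yields \eqref{E:self}.
\end{proof}

\section{Zeros of the weighted Euler characteristic}\label{S:global}

For $\tau\in(\C^*)^m$, set $\cP_\tau=\IC(V_0,\cE)\otimes\cK_\tau$. The Verdier dual of $\cP_\tau$ is $\cP_{\tau^{-1}}$. Since $\cE\otimes\cK_\tau$ is trivial on $Q^\circ$, restriction to $Q$ defines a map
\[
\rho_\tau\colon H^0(V;j_!\cP_\tau)\to H^r_c(Q^\circ)=\C.
\]
The next two propositions show that $\rho_\tau$ is generically an isomorphism.

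\begin{proposition}\label{P:rank}
For every $\tau$, there is a surjection $H^n(X;j_!\cK_\tau)\to H^0(V;j_!\cP_\tau)$ whose composition with $\rho_\tau$ is the restriction map to $H^n_c(M\setminus D)=\C$. Moreover, $\dim H^0(V;j_!\cP_\tau)\leq1$ for all $\tau$ in a non-empty Zariski open set $\Omega\subseteq(\C^*)^m$ with $\Omega=\Omega^{-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:stalk} and Artin vanishing on $V$, the Leray spectral sequences of $\pi$ with coefficients in $\C$ and in $j_!\cK_\tau$ are concentrated in the rectangle $[0,r]\times[0,d]$. Therefore,
\begin{equation}\label{E:leray}
H^n(X)=H^r(V;\cR),\qquad H^n(X;j_!\cK_\tau)=H^r(V;j_!(j^*\cR\otimes\cK_\tau)).
\end{equation}

Let $u\colon V^\circ\to V_0$ be the inclusion. By \eqref{E:IC}, the map $j^*\cR\to u_*\cE$ induces a morphism $j^*\cR[r]\to\IC(V_0,\cE)$ which is an isomorphism over $V^\circ$. Again by \eqref{E:IC}, its cone $\cF$ satisfies $\dim\operatorname{supp}\cH^i(\cF)<-i$ for all $i$. Artin vanishing now gives $H^0(V;j_!(\cF\otimes\cK_\tau))=0$. Together with \eqref{E:leray}, this provides the surjection. Its composition with $\rho_\tau$ is as stated, by naturality of the Leray spectral sequence under $M\to X$.

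Since $\cR$ vanishes along $C$, it follows from \eqref{E:leray} that, for $\tau=(1,\dots,1)$,
\[
H^n(X;j_!\cK_\tau)=H^n(X)=H^n(M)=\C.
\]
The groups $H^*(X;j_!\cK_\tau)$ can be computed from a finite triangulation of the intersection of $(X,D)$ with a large ball. The differentials of the resulting complex are matrices of Laurent polynomials in $\tau$. Thus $\dim H^n(X;j_!\cK_\tau)\leq1$ on a Zariski neighborhood of $(1,\dots,1)$. Take $\Omega$ to be the intersection of this neighborhood with its inverse.
\end{proof}

\begin{proposition}\label{P:period}
The map $\rho_\tau$ is non-zero for every $\tau\in(\C^*)^m$.
\end{proposition}

\begin{proof}
Choose $s_i\in\C$ with $\operatorname{Re}s_i>0$ and $\exp(2\pi\sqrt{-1}\,s_i)=\tau_i^{-1}$. The flat sections of $\cK_\tau^*$ are then the constant multiples of the branches of $f^s=\prod_if_i^{s_i}$. On $M\setminus D$, where all $f_i$ are positive, use the principal branch.

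Suppose that $\rho_\tau=0$. By Proposition \ref{P:rank}, the restriction $H^n(X;j_!\cK_\tau)\to H^n_c(M\setminus D)$ vanishes. Dually, the cycle $M\otimes f^s$ is, modulo $D$, the boundary of a finite semialgebraic chain $b$, each of whose open simplices lies in $X\setminus D$ and carries a multiple of a branch of $f^s$.

Let $\omega$ be a regular $n$-form on $X$. Each branch of $f^s\omega$ is holomorphic of top degree and, hence, closed. Apply Stokes' Theorem to the part of $b$ on which $|f_1\cdots f_m|\geq\delta$. The new boundary, where $|f_1\cdots f_m|=\delta$, varies in a bounded semialgebraic family, so its volume stays bounded as $\delta\to0$. The arguments of the $f_i$ are bounded on each simplex, since a simplex splits into finitely many connected semialgebraic pieces on which each $f_i$ takes values in a half-plane. Thus $f^s$ tends to zero uniformly on the new boundary. In the limit,
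\[
\int_Mf^s\omega=0.
\]
By the Stone--Weierstrass Theorem, the restrictions of regular $n$-forms are dense among the continuous, complex-valued $n$-forms on $M$. Hence $f^s$ vanishes on $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Choose roots of unity $\zeta_i$ with $\varepsilon_i\zeta_i^k=-1$. For a vector $a\in\Z_{>0}^m$, consider the curve
\[
\tau(t)=(\zeta_1t^{a_1},\dots,\zeta_mt^{a_m}),\qquad t\in\C^*.
\]
Call $a$ \emph{generic} if this curve meets $\Omega$. A non-zero Laurent polynomial can vanish on the curve only if two of its exponent vectors have the same inner product with $a$. Therefore, every $a$ outside a finite union of hyperplanes is generic.

Fix a generic $a$. The function $f=\prod_if_i^{a_i}$ has zero set $C$, and
\[
\cP_{\tau(t)}=\IC(V_0,\cE\otimes\cK_\zeta)\otimes f^*\cK_t.
\]
Thus Lemma \ref{L:mellin} applies to the family $\cP_{\tau(t)}$, and likewise to the dual family. All but finitely many points of the curve lie in $\Omega$. By Lemma \ref{L:mellin} and Proposition \ref{P:rank}, it follows that
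\[
H^0(V;j_!\cP_\tau)=H^0(V_0;\cP_\tau)
\]
has dimension at most one whenever $\tau=\tau(t)^{\pm1}$ and $0<|t|<1$. By Proposition \ref{P:period}, $\rho_\tau$ is an isomorphism for all these $\tau$.

Now let $\tau=\tau(t)$, with $0<|t|<1$. The restriction of $\cP_\tau$ to $\cN_0$ is $\cL[r]$, where $\cL=\cE\otimes\cK_\tau$ has monodromy $-t^{ka_i}$ about $C_i$. By Lemma \ref{L:mellin}(a), the hypotheses of Proposition \ref{P:local} hold with
\[
\mathbf q=\mathbf q(t)=(t^{ka_1},\dots,t^{ka_m}).
\]
The map in part (b) of that proposition is the composition
\[
H^r_c(\cN_0;\cL)\longrightarrow H^0_c(V_0;\cP_\tau)\xrightarrow{\ \phi_t\ }H^0(V_0;\cP_\tau)\longrightarrow H^r(\cN_0;\cL).
\]
The last arrow is an isomorphism, since Proposition \ref{P:local}(a) identifies it with $\rho_\tau$. The first arrow is dual to the corresponding restriction map for $\tau^{-1}$, so it is also an isomorphism. Hence $\phi_t=0$ if and only if $\chi_{\mathbf q(t)}(Q)=0$.

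As $t\to0$, the value $\chi_{\mathbf q(t)}(Q)$ tends to $\chi(Q)\neq0$, so $\phi_t\neq0$ for small $t$. By Lemma \ref{L:mellin}(b), the rank of $\phi_t$ is constant. Therefore,
\begin{equation}\label{E:nonzero}
\chi_{\mathbf q(t)}(Q)\neq0\quad\text{whenever }0<|t|<1.
\end{equation}

Finally, choose a sequence of generic vectors $a$ along which $a_i/a_1\to1$ for every $i$. By \eqref{E:nonzero}, the holomorphic functions
\[
\lambda\longmapsto\chi_{\mathbf q}(Q),\qquad q_i=e^{-\lambda a_i/a_1},
\]
have no zeros on the half-plane $\operatorname{Re}\lambda>0$. They converge locally uniformly to $\chi_{e^{-\lambda}}(Q)$, which is not identically zero because $\chi(Q)\neq0$. By Hurwitz's Theorem, the limit has no zeros either. Together with $\chi_0(Q)=\chi(Q)$, this completes the proof.
\end{proof}

\begin{remark}
Suppose that $Q$ is a simplex, and let $W$ be the Coxeter group defined by its dihedral angles. If $W$ is infinite, the standard recursion for growth series gives $\chi_q(Q)=1/W(q)$. By Theorem \ref{T:D}, the rational function $W(q)$ then has no pole in the open unit disk, so $W$ does not grow exponentially. Thus hyperbolic simplices are excluded in every dimension.
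\end{remark}

\section{Good complexifications in cohomogeneity two}\label{S:two}

\begin{proof}[Proof of Theorem \ref{T:A}]
Fix an invariant metric $g$ on $M$. Every slice representation has cohomogeneity two and is therefore polar. By \cite{LT}, $Q$ is a Riemannian $2$-orbifold.

Suppose first that there are no singular orbits. Then $M\to Q$ is a Seifert fibration with connected fibers, so the orbifold fundamental group of $Q$ is trivial. Hence $Q$ is a sphere with at most two cone points, and $\chi^{\orb}(Q)>0$.

Suppose instead that there is a singular orbit. Since $M$ is simply connected, \cite[Theorem IV.8.6]{Br} shows that there are no exceptional orbits and that $Q$ is a disk. Thus Theorem \ref{T:D} applies. The function $\chi_q(Q)$ is real and continuous on $[0,1]$, equals $1$ at $q=0$, and has no zero in $[0,1)$. Therefore $\chi^{\orb}(Q)=\chi_1(Q)\geq0$.

In either case, the Gauss--Bonnet Theorem shows that the Gauss curvature $K$ of $Q$ has mean value $\overline K\geq0$. Let $h$ be a smooth orbifold function on $Q$ solving $\Delta h=K-\overline K$. In exponential coordinates at $y$, it is a smooth $W_y$-invariant function on a neighborhood of $0$ in $\Sigma_y$. By \cite{Sc} and \eqref{E:chev}, it lifts to a smooth invariant function on $M$. The metric which $e^{2h}g$ induces on $Q$ has Gauss curvature $e^{-2h}\overline K\geq0$.

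Searle and Wilhelm \cite{SW} proved that a closed $G$-manifold with almost non-negatively curved orbit space admits invariant metrics of almost non-negative sectional curvature. This now applies to $M$. Finally, by \cite{GWY}, a closed, simply connected cohomogeneity-two manifold with such metrics is rationally elliptic.
\end{proof}

\begin{remark}\label{R:Wu}
The group $\SO(3)$ acts on the Wu manifold $\SU(3)/\SO(3)$ with three fixed points, and the orbit space is a triangle with angles $\pi/3$. Form the equivariant connected sum of two copies at a fixed point. The result is a simply connected rational homology sphere and, hence, is rationally elliptic; compare \cite{MMR}. Its orbit space is a quadrilateral with angles $\pi/3$, for which $\chi^{\orb}=-1/3$. By Theorem \ref{T:A}, it has no equivariant good complexification.
\end{remark}

\section{Good complexifications of torus manifolds}\label{S:torus}

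Let $M$ be a torus manifold for $T=T^r$ with $H^{\mathrm{odd}}(M;\Z)=0$. Masuda and Panov \cite{MP} proved that the action is then locally standard, and that $Q=M/T$ is a nice manifold with corners whose closed faces are all acyclic. In particular, its two-dimensional faces are polygons.

Two results of Wiemeler will be used. First, if each of these polygons has at most four vertices, then $Q$ has the face poset of a product of simplices and of orbit spaces $\sph^{2l}/T^l$ of linear actions \cite[Proposition 4.5]{Wi}. Second, if $M$ is simply connected, then it is determined up to homeomorphism by this poset and the isotropy circles of the facets \cite[Theorem 3.4]{Wi}.

\begin{lemma}\label{L:faces}
Let $M$ be a torus manifold with $H^{\mathrm{odd}}(M;\Z)=0$ and an equivariant good complexification. Then every two-dimensional face of $Q$ has at most four vertices.
\end{lemma}

\begin{proof}
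Such a face is $Q_1=M_1/T$, where $M_1$ is a component of the fixed set $M^S$ of a subtorus $S\subseteq T$ of codimension two. The manifold $M_1$ is orientable, since its normal bundle has a complex structure.

The fixed set $X^S$ is a smooth affine variety defined over $\R$, with real locus $M^S$. Since $H^*(X,M;\Q)=0$, the localization theorem \cite{AP} gives $H^*(X^S,M^S;\Q)=0$. In particular, each component of $X^S$ contains exactly one component of $M^S$. The component containing $M_1$ is therefore an equivariant, rationally good complexification of $M_1$.

By local standardness, the action on $M_1$ is of Coxeter type. The group $W_F$ is $\Z_2$ along each edge and $\Z_2\times\Z_2$ at each vertex. If $Q_1$ has $l$ vertices, then
\[
\chi_q(Q_1)=1-\frac{l}{1+q}+\frac{l}{(1+q)^2}=\frac{1-(l-2)q+q^2}{(1+q)^2}.
\]
For $l\geq5$ this function has a zero in $(0,1)$, which contradicts Theorem \ref{T:D}.
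\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The fixed set $M^T$ is finite and non-empty, so $\chi(M)>0$. By \cite{To}, the odd Betti numbers of $M$ vanish. As the cohomology is torsion free, $H^{\mathrm{odd}}(M;\Z)=0$. By Lemma \ref{L:faces} and the first of Wiemeler's results, $Q$ has the face poset of a product $Q'$ of simplices and spaces $\sph^{2l}/T^l$.

The moment-angle manifold of $Q'$ is a product of spheres with a linear torus action. The isotropy circles of $M$ determine a subtorus acting freely on it, and the quotient is a simply connected torus manifold with the same face poset and isotropy circles as $M$; see \cite[Section 2]{Wi}. By the second of Wiemeler's results, $M$ is homeomorphic to this quotient. The quotient is rationally elliptic by the long exact homotopy sequence, and non-negatively curved by O'Neill's formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:C}]
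A closed symplectic toric manifold has no integral cohomology in odd degrees. Each of (a) and (b) implies that the two-dimensional faces of the moment polytope have at most four vertices, by Lemma \ref{L:faces} and \cite[Lemma 4.2]{Wi}, respectively. The space $\sph^{2l}/T^l$ has only two vertices, so for $l\geq2$ it cannot occur as a factor of a polytope. Thus (c) follows from the first of Wiemeler's results.

Assume (c). Then $M$ is a generalized Bott manifold \cite{CMS}. Hence it is equivariantly diffeomorphic to $\bigl(\prod_i\sph^{2l_i+1}\bigr)/S$, where $S$ is a freely acting subtorus of the diagonal torus. This gives (b).

For (a), apply the quotient construction of \cite{To}. Let $Y$ be the product of the quadrics $\{\sum_lu_lv_l=1\}$ which complexify the spheres, with real structure $(u,v)\mapsto(\bar v,\bar u)$. The group $S_\C$ acts on $Y$ by $h\cdot(u,v)=(hu,h^{-1}v)$. The action is free, because $u$ is non-zero in every factor. Thus $Y/S_\C$ is a smooth affine variety over $\R$ with an algebraic action of $T$, and $M\to Y/S_\C$ is a homotopy equivalence.

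It remains to check that every real point of $Y/S_\C$ lies in $M$. Such a point is represented by a pair with $(\bar v,\bar u)=h\cdot(u,v)$ for some $h\in S_\C$, and freeness forces the entries of $h$ to be real. After moving the pair by $|h|^{1/2}\in S_\C$, it may be assumed that $h\in S$ has entries $\pm1$. The equation $\sum_lh_l|u_l|^2=1$ then holds in every factor, so $h$ has an entry $+1$ in every factor. Hence $h$ fixes a point of the product of spheres, and so $h=1$. Therefore $v=\bar u$, as required.
\end{proof}

\end{document}
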